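\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,cmll,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\de}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathbf{#1}}
\newcommand{\meas}[1]{\mathopen{\ll}#1\mathclose{\gg}}
\newcommand{\plug}{\mathbin{\dblcolon}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}

\title{Completeness for Interaction Graphs\\ and for the Hyperfinite Geometry of Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
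\maketitle

\begin{abstract}
Seiller proved that his interaction graphs are sound for MLL+MIX, embedded a part of them in Girard's geometry of interaction in the hyperfinite factor, and left completeness open. We determine the multiplicative logic of both models. The graph model is not complete for MLL+MIX: its logic is multiplicative affine logic, units included. One explicit interpretation of the atoms, on two vertices, validates only the affine theorems, and no interpretation on fewer vertices does. We also give a sequent calculus for which the model is fully complete. In the hyperfinite model we construct one interpretation of the atoms which is fully complete for unit-free MLL, up to a unitary on each axiom link. No uniformity condition is needed there, and success enters only through the requirement that the operator be a partial symmetry.
\end{abstract}

\section*{Introduction}

In the interaction graphs of Seiller \cite{Sei12}, a formula is interpreted by a set of weighted graphs with wagers, closed under an orthogonality which measures alternating cycles. The formula is true when this set contains a \emph{successful} element. Seiller's full soundness theorem states that every proof of MLL+MIX gives such an element, whatever the interpretation of the atoms. He also shows that, for symmetric graphs of norm at most $1$, the measurement agrees with the one that Girard defines in the hyperfinite factor \cite{Gir11}. This paper is about the converse of soundness, on both sides of that correspondence.

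For graphs, we show that the sequents which are true for all interpretations of the atoms are exactly the theorems of multiplicative \emph{affine} logic, and that a single interpretation detects this (Theorem~\ref{single}). In that interpretation, the successful graphs of a unit-free sequent which have no isolated vertex are exactly the proofs of MLL+MIX. For atoms with one vertex, the successful graphs that are valid in every interpretation are exactly the proofs of affine logic extended by one admissible rule (Theorem~\ref{full}).

The hyperfinite model has a different logic. We construct an interpretation of the atoms in which every partial symmetry inhabiting a unit-free sequent comes from a proof of MLL, with neither mix nor weakening (Theorem~\ref{hyper}). The dialect of the partial symmetry is arbitrary, and it is not assumed to look like a set of axiom links. The statement becomes false if units are allowed.

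\subsubsection*{Completeness and Orthogonality}

Full completeness for MLL+MIX goes back to Abramsky and Jagadeesan \cite{AJ94}. Their theorem, like those obtained by double glueing \cite{SS15}, concerns families of elements that are uniform in the interpretation of the atoms. Closer to our subject, Nguyen and Seiller \cite{NS19} recover a correctness criterion from graphs equipped with a coherence relation, with orthogonality defined as the absence of cycles. Eng and Seiller \cite{ES22} prove completeness for MLL and MLL+MIX in models based on resolution. Ragot, Seiller and Tortora de Falco \cite{RST24} prove it for a realisability model on untyped nets, and observe that the interaction graph models come with no completeness result. These works use other objects or other orthogonalities. We keep the orthogonality of \cite{Sei12,Gir11}.

\subsubsection*{Switchings as Tests}

We use the familiar idea that the switchings of Danos and Regnier \cite{DR89} are tests. It gives one lemma, valid in both models, which reduces a formula to tensor products of atoms. The work then lies in the choice of the atoms. For graphs, a few explicit weights are enough. In the hyperfinite factor, we adjoin tests by transfinite induction until each operator is either refuted or behaves like a tree of tests. This resembles the syntactic models of phase semantics \cite{Gir87}, but here the orthogonality is imposed on us, so we must show that a new test can always be chosen without creating an unwanted zero of the measurement. This follows from a degree argument: a tree which uses a test twice is not an affine function of that test.

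\section{Some Results on Linkings}

Formulas are built from the literals $X_i,X_i^\perp$ ($i\in\mathbb N$) and the units $\one,\bot$ by $\otimes$ and $\parr$. A \emph{leaf} is an occurrence of a literal or a unit. MLL is the usual one-sided calculus, with atomic axioms, units and cut. We consider three further rules:
\[
\frac{\vdash\Gamma\quad\vdash\Delta}{\vdash\Gamma,\Delta}\ \text{MIX}
\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,A}\ \text{W}
\qquad
\frac{\vdash\Gamma,A\otimes\bot,B\otimes\bot}{\vdash\Gamma,(A\parr B)\otimes\bot}\ \text{M}
\]
\emph{Affine logic} is MLL+W. Up to $\bot\parr\bot\cong\bot$, the rule M is an instance of the medial rule of \cite{BT01}.

\begin{definition}[Linkings]
A \emph{link} is a pair of leaves carrying dual literals. A \emph{linking} is a set of disjoint links, and it is \emph{total} if it covers all the literals. The linking of a proof is obtained by following its axioms through its cuts.
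\end{definition}

\begin{definition}[Switchings]
In the syntactic forest of a sequent, disconnect each $\parr$ from one of its two premises. The connected components define a partition $S$ of the leaves, which we call a \emph{switching}; its blocks are its \emph{classes}. For a linking $\lambda$, let $S(\lambda)$ be the multigraph with the classes as vertices and the links as edges. We call $\lambda$ \emph{acyclic} if every $S(\lambda)$ is a forest (in particular, has no loops or parallel edges).
\end{definition}

A switching of $A\parr B$ is thus the union of a switching of $A$ and one of $B$. A switching of $A\otimes B$ is obtained from such a union by merging a class of $A$ with a class of $B$.

\begin{theorem}[Danos--Regnier \cite{DR89}, Fleury--Retor\'e \cite{FR94}]\label{DR}
A total linking $\lambda$ on a unit-free sequent is the linking of a cut-free proof of MLL if and only if every $S(\lambda)$ is a tree. It is the linking of a cut-free proof of MLL+MIX if and only if it is acyclic.
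\end{theorem}

\begin{definition}[Clauses]
The only \emph{clause} of a leaf $\ell$ is $\{\ell\}$. A clause of $A\otimes B$ is a clause of $A$ or of $B$. A clause of $A\parr B$, or of a sequent, is the union of one clause of each component. A linking \emph{spans} a sequent if every clause contains a leaf $\one$ or both ends of a link.
\end{definition}

Spanning is the usual condition on matings \cite{And81}. The first assertion below is a form of the criterion for direct logic \cite{KW84,BK92}. The second one accounts also for the links that a cut-free proof discards.

\begin{proposition}[Sequentialization]\label{seq}
Let $\lambda$ be an acyclic linking which spans $\Gamma$. Then:
\begin{enumerate}
\item $\lambda$ contains the linking of a cut-free affine proof of $\Gamma$;
\item $\lambda$ is the linking of a proof of $\Gamma$ in MLL+W+M.
\end{enumerate}
\end{proposition}

\begin{proof}
Call \emph{paraproof} a derivation by $\otimes$, $\parr$ and MIX from atomic axioms and from axioms $\vdash U$, where $U$ is any single leaf. The linking $\lambda$ comes from a paraproof. Indeed, replace each unlinked leaf $U$ by $Z\parr Z^\perp$, with a link between these two literals. This only adds pendant edges to the graphs $S(\lambda)$, so Theorem~\ref{DR} gives a derivation. In it, rename $Z$ as $U$, and erase $Z^\perp$ and the corresponding $\parr$ rule.

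We will use the following fact.
\begin{quote}
$(\ast)$ If $\Delta$ has a paraproof, then $\vdash\Delta,\one$ has an affine proof with the same linking.
\end{quote}
For the axioms, use weakening, starting from $\vdash\one$ in the case of $\vdash U$. The $\parr$ case is immediate. For $\otimes$, we obtain two copies of $\one$, which we contract by a $\parr$ rule and a cut against the affine theorem $\vdash\bot\otimes\bot,\one$. The same works for MIX, which is derived by cutting $\vdash\Delta_1,\bot$ against the weakened sequent $\vdash\Delta_2,\one$.

For a subsequent $J$ of $\Gamma$, let $\Gamma^J$ be obtained by replacing each formula $A$ outside $J$ by $A\otimes\bot$. A paraproof of $\Gamma$ gives one of $\Gamma^J$ with the same linking. We prove by induction on a paraproof of $\Gamma$, with linking $\lambda$, that whenever $\lambda$ spans $J$:
\begin{enumerate}
\item[(1$'$)] $J$ has a cut-free affine proof whose linking is contained in $\lambda$;
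\item[(2$'$)] $\Gamma^J$ has a proof in MLL+W+M whose linking is $\lambda$.
\end{enumerate}
For an axiom, the hypothesis forces $J=\Gamma$, and $\Gamma$ is $X^\perp,X$ or $\one$. For a rule introducing $A\parr B$, put both $A$ and $B$ in $J$ if $A\parr B\in J$. Otherwise put neither, and finish (2$'$) with M.

For a binary rule, let $\Gamma_1,\Gamma_2$ be the side formulas of the two premises and put $J_i=J\cap\Gamma_i$. Suppose first that one of the $J_i$, say $J_1$, is spanned. Then (1$'$) follows by induction and weakening. For (2$'$) and MIX, add $\bot$ to the proof of $\Gamma_1^J$, and cut against the proof of $\vdash\Gamma_2^J,\one$ given by $(\ast)$. For (2$'$) and a rule introducing $A\otimes B$, induction gives a proof of $\vdash\Gamma_1^J,A\otimes\bot$. The identity paraproof of $\vdash A^\perp,A$ and the second premise give a paraproof of $\vdash A^\perp,(A\otimes B)^J,\Gamma_2^J$. By $(\ast)$ we get a proof of
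\[\vdash A^\perp\parr\one,\ (A\otimes B)^J,\ \Gamma_2^J,\]
and the cut of these two proofs has linking $\lambda$.

Suppose now that each $J_i$ has a clause $K_i$ containing neither a link nor $\one$. No link joins the two premises, so $K_1\cup K_2$ has the same property. Hence the rule introduces a formula $A\otimes B$ which belongs to $J$. Adjoining $K_2$ to a clause of $J_1,A$ gives a clause of $J$, so $J_1,A$ is spanned. Likewise $J_2,B$ is spanned. Both claims follow by induction and a $\otimes$ rule.
\end{proof}

\section{Geometry of Interaction}

We recall the model of \cite{Sei12}. Measurement and success depend on a graph only through the sums of the weights of its parallel edges. We therefore identify a graph on a finite set $V$ with a matrix in $[0,\infty]^{V\times V}$; every such matrix occurs. We write $e_{vw}$ for an edge of weight $1$ from $v$ to $w$.

\begin{definition}[Projects and conducts]
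A \emph{project} of carrier $V$ is a pair $\de a=(a,A)$ of a \emph{wager} $a\in[0,\infty)$ and a graph on $V$. For two projects of the same carrier,
\begin{equation}\label{mgraph}
\meas{\de a,\de b}=a+b+\sum_{k\geqslant1}\frac{\mathrm{Tr}((AB)^k)}{k},
\end{equation}
and $\de a\perp\de b$ means that this number is neither $0$ nor $\infty$. A \emph{conduct} is a set of projects of a given carrier which equals its biorthogonal. For disjoint carriers, $\de a\otimes\de b=(a+b,A\oplus B)$, and
\[
\cond A\odot\cond B=\{\de a\otimes\de b\mid\de a\in\cond A,\ \de b\in\cond B\},\qquad
\cond A\otimes\cond B=(\cond A\odot\cond B)^{\perp\perp},
\]
\[
\cond A\parr\cond B=(\cond A^\perp\odot\cond B^\perp)^\perp .
\]
On the empty carrier, $\one$ consists of all wagers and $\bot$ of the positive ones.
\end{definition}

The series in \eqref{mgraph} is the expansion of Seiller's sum of $-\log(1-\omega)$ over the weights $\omega$ of the primitive alternating circuits. It vanishes exactly when there is no alternating cycle, and it diverges if some alternating cycle has weight at least $1$. Every conduct contains $(1,0)$.

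The cut $\de f\plug\de a$ satisfies the \emph{adjunction} \cite[\S2]{Sei12}. Let $\de f,\de a,\de b$ have carriers $V\sqcup W$, $V$ and $W$. If $\meas{\de f,\de a\otimes\de b}\neq\infty$, then $\de f\plug\de a$ is defined. Whenever it is defined,
\begin{equation}\label{adj}
\meas{\de f,\de a\otimes\de b}=\meas{\de f\plug\de a,\de b},\qquad
(\de f\otimes\de g)\plug\de a=(\de f\plug\de a)\otimes\de g,
\end{equation}
for every $\de g$ of disjoint carrier.

\begin{definition}[Interpretations and truth]
A \emph{basis} $\Phi$ assigns to each variable a conduct, whose number of vertices is the \emph{size} of the variable. Placing disjoint copies at the leaves, and reading commas as $\parr$, defines the conduct $I_\Phi(\Gamma)$. A project is \emph{successful} if its wager is $0$ and its graph is a disjoint union of transpositions $e_{vw}+e_{wv}$, $v\neq w$. A conduct is \emph{true} if it contains a successful project.
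\end{definition}

A successful graph may have isolated vertices, since the definition in \cite[\S4]{Sei12} only asks that $A$ be symmetric with $A^3=A$ and $\mathrm{Tr}(A)=0$. For a linking $\lambda$, let $[\lambda]$ be the successful project which exchanges the corresponding vertices of linked leaves. A proof with linking $\lambda$ is interpreted by $[\lambda]$. The full soundness theorem \cite[\S5]{Sei12} shows, rule by rule, that $[\lambda]\in I_\Phi(\Gamma)$ for the proofs of MLL+MIX.

\begin{proposition}[Soundness]\label{sound}
If $\lambda$ is the linking of a proof of $\Gamma$ in MLL+W+M, then $[\lambda]\in I_\Phi(\Gamma)$ for every basis $\Phi$.
\end{proposition}

\begin{proof}
Only the two new rules need checking. Let $\de a\in\cond A$, $\de c\in\cond A^\perp$ and $(d,D)\in\cond B^\perp$. The measurement of $\de a\otimes(0,0)$ against $\de c\otimes(d,D)$ is $\meas{\de a,\de c}+d$, which is positive and finite. Thus
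\begin{equation}\label{weak}
\de a\otimes(0,0)\in\cond A\parr\cond B,
\end{equation}
which gives W.

Replacing a wager by any positive number preserves orthogonality. Hence $\cond A\odot\bot$ is the set of elements of $\cond A$ with positive wager. This set is the conduct $\cond A\cap\{(0,0)\}^\perp$, so it equals $\cond A\otimes\bot$. An element of $(\cond A\otimes\bot)\parr(\cond B\otimes\bot)$ therefore lies in $\cond A\parr\cond B$ and is orthogonal to $(0,0)\otimes(0,0)$. It thus lies in $(\cond A\parr\cond B)\otimes\bot$, which gives M.
\end{proof}

\begin{remark}
Completeness for MLL+MIX already fails, since $\vdash X^\perp,X,Y$ is always true. Forbidding isolated vertices is not a remedy when units are present. The sequent $\vdash\bot\otimes\bot,\one$ is true and has no vertices, but a cut-free proof in MLL+MIX would need a binary rule and could have only one initial sequent.
\end{remark}

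The next lemma uses only the adjunction, so it will apply to the hyperfinite model as well. For a set $C$ of leaves, put $P_C=\bigodot_{\ell\in C}I_\Phi(\ell)$.

\begin{lemma}[Switchings]\label{switch}
Suppose that the conducts of the leaves are non-empty. Let $S$ be a switching of $\Gamma$, and let $\de t_C\in P_C^\perp$ for each $C\in S$. Then $\bigotimes_C\de t_C\in I_\Phi(\Gamma)^\perp$.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as one formula and argue by induction. The cases of a leaf and of $\parr$ are immediate. For $A_1\otimes A_2$, let $C_1\cup C_2$ be the merged class and $\de t$ its project. Let $\de u_i$ be the tensor product of the projects of the other classes of $A_i$, and fix $\de a_i\in I_\Phi(A_i)$.

For $\de y\in P_{C_1}$, the cut $\de t\plug\de y$ is defined and lies in $P_{C_2}^\perp$. The induction hypothesis for $A_2$ gives
\[\meas{\de t\otimes\de u_2,\de y\otimes\de a_2}=\meas{(\de t\plug\de y)\otimes\de u_2,\de a_2}\notin\{0,\infty\}.\]
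So $\de t'=(\de t\otimes\de u_2)\plug\de a_2$ is defined and lies in $P_{C_1}^\perp$. The induction hypothesis for $A_1$ gives $\de t'\otimes\de u_1\perp\de a_1$, that is, $\de t\otimes\de u_1\otimes\de u_2\perp\de a_1\otimes\de a_2$.
\end{proof}

\section{Truth}

A \emph{test} at a leaf $\ell$ is an element of $I_\Phi(\ell)^\perp$.

\begin{lemma}\label{tests}
Suppose that all sizes are positive, and let $(0,\sigma)\in I_\Phi(\Gamma)$ be successful.
\begin{enumerate}
\item[(a)] Choose a test at each of some leaves. No alternating cycle between $\sigma$ and these tests has weight at least $1$.
\item[(b)] Choose a test of wager $0$ at each leaf of a clause. There is an alternating cycle between $\sigma$ and these tests.
\item[(c)] If $\sigma$ contains the graph of $[\lambda]$, then $\lambda$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $(1,0)$ at the remaining leaves. The tensor product of all the tests lies in $I_\Phi(\Gamma)^\perp$, by induction and the mix inclusion $\cond A\otimes\cond B\subseteq\cond A\parr\cond B$ of \cite[\S2]{Sei12}. Its measurement against $(0,\sigma)$ is therefore finite.

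(b) Put $(0,0)$ outside the clause. The tensor product lies in $I_\Phi(\Gamma)^\perp$ by induction, using \eqref{weak} at each $\otimes$ of $\Gamma$. Both wagers vanish, and the measurement does not.

(c) A simple cycle of $S(\lambda)$ enters and leaves each class it visits through distinct leaves $\ell,m$. Give such a class the project $(1,e_{vw})$, where $v,w$ are the first vertices of $\ell,m$. Give the other classes $(1,0)$. These projects lie in the sets $P_C^\perp$, because an element of $P_C$ has no edge between distinct leaves. Their tensor product forms with $\sigma$ an alternating cycle of weight $1$, contrary to Lemma~\ref{switch}.
\end{proof}

Put $\rho_i=i+2$. A graph on one vertex is a number, and we define two bases of size one by
\[\Phi^\pm(X_i)=\{(0,\theta\rho_i^{\pm1})\mid0<\theta<1\}^{\perp\perp}.\]
The conduct $\Phi^\pm(X_i)^\perp$ contains $(0,\theta\rho_i^{\mp1})$ for $0<\theta<1$.

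\begin{theorem}[Full completeness]\label{full}
Give all variables size one. For every sequent $\Gamma$, with or without units, and every successful project $\de s$, the following are equivalent:
\begin{enumerate}
\item $\de s\in I_{\Phi^+}(\Gamma)\cap I_{\Phi^-}(\Gamma)$;
\item $\de s=[\lambda]$ for an acyclic linking $\lambda$ which spans $\Gamma$;
\item $\de s$ interprets a proof of $\Gamma$ in MLL+W+M;
\item $\de s\in I_\Phi(\Gamma)$ for every basis $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{seq} and~\ref{sound}, it suffices to derive (2) from (1). Put $r(X_i^\perp)=\rho_i$ and $r(X_i)=\rho_i^{-1}$. If $\de s$ joins $\ell$ and $m$, Lemma~\ref{tests}(a) gives $\theta^2(r(\ell)r(m))^{\pm1}<1$ for both signs and all $\theta<1$. Hence $r(\ell)r(m)=1$, and the two literals are dual. So $\de s=[\lambda]$, and $\lambda$ is acyclic by (c). Given a clause without $\one$, put a loop of wager $0$ at its literals and $(0,0)$ at its leaves $\bot$. By (b), the clause contains a link.
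\end{proof}

We now define one basis $\Theta$, on the vertices $1,2$. Write $\rho=\rho_i$ and let $\theta$ range over $(0,1)$. Set
\begin{align*}
T_i&=\{(1,\rho e_{11}),\ (1,\rho^{-1}e_{22}),\ (0,2\theta e_{12}),\ (1,\tfrac\theta2e_{21})\},\\
T_i'&=\{(1,\theta\rho^{-1}e_{11}),\ (1,\theta\rho e_{22}),\ (0,2e_{12}+\tfrac12e_{21})\}.
\end{align*}
Between an element of $T_i$ and one of $T_i'$, either there is exactly one primitive alternating circuit, of weight less than $1$, or there is none and a wager is positive. Thus $T_i'\subseteq T_i^\perp$. We put $\Theta(X_i)=T_i^{\perp\perp}$.

\begin{theorem}[Completeness of a single basis]\label{single}
Let $\Gamma$ be any sequent.
\begin{enumerate}
\item Every successful project of $I_\Theta(\Gamma)$ contains, as a subgraph, the interpretation of a cut-free affine proof of $\Gamma$. Consequently $I_\Theta(\Gamma)$ is true if and only if $\Gamma$ is provable in affine logic, if and only if $I_\Phi(\Gamma)$ is true for all $\Phi$.
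\item If $\Gamma$ is unit-free, the successful projects of $I_\Theta(\Gamma)$ without isolated vertices are exactly the interpretations of the proofs of $\Gamma$ in MLL+MIX.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(0,\sigma)\in I_\Theta(\Gamma)$ be successful. Each literal has two vertices, so $\sigma$ arranges the literals in open and closed chains. We claim that every closed chain is the graph of a single link.

The tests at a leaf $X_i$ include $T_i'$, and those at a leaf $X_i^\perp$ include $T_i$. Let $r(v)$ be the supremum of the weights of the loops at $v$ in these tests. Each literal has a \emph{high} vertex, with $r=\rho_i$, and a \emph{low} one, with $r=\rho_i^{-1}$. The other edges of the tests are as follows.
\[
\begin{array}{c|cc|cc}
\text{leaf}&\text{low}&\text{high}&\text{low}\to\text{high}&\text{high}\to\text{low}\\\hline
X_i&1&2&2&1/2\\
X_i^\perp&2&1&\theta/2&2\theta
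\end{array}
\]
Fix a closed chain. Each of its $\sigma$-edges joins a high and a low vertex of the same variable. This is clear if the chain has one leaf. Otherwise, Lemma~\ref{tests}(a), applied to two loops, gives $r(v)r(w)\leqslant1$ for each transposition $\{v,w\}$ of the chain. The product of these numbers is $1$, so each of them is $1$, as required.

Suppose the chain has $p$ leaves $X_i$ and $n$ leaves $X_i^\perp$. Going round it in the two directions gives alternating cycles of weights $2^{p-n}\theta^n$ and $2^{n-p}\theta^n$. Both are less than $1$ for all $\theta<1$, so $p=n$.

If $n\geqslant2$, take an arc of the chain between two distinct leaves $X_i^\perp$ whose interior leaves, if any, are all $X_i$. The arc ends at a high vertex on one side and at a low vertex on the other. Put loops of weights $\rho_i$ and $\rho_i^{-1}$ there, and the test $(0,2e_{12}+\frac12e_{21})$ at each interior leaf. Going along the arc and back is an alternating cycle of weight $1$, which is impossible. Hence $p=n=1$, and the table shows that $\sigma$ joins vertex $1$ to vertex $1$ and vertex $2$ to vertex $2$. This proves the claim.

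Let $\lambda$ be the linking formed by the closed chains. It is acyclic by Lemma~\ref{tests}(c). Given a clause without $\one$, put $(0,2e_{12}+\frac12e_{21})$ at its leaves $X_i$, $(0,e_{12})$ at its leaves $X_i^\perp$, and $(0,0)$ at its leaves $\bot$. These tests have no loops, so the alternating cycle given by (b) goes round a closed chain inside the clause. Thus $\lambda$ spans $\Gamma$, and (1) follows from Propositions~\ref{seq} and~\ref{sound}.

If $\sigma$ has no isolated vertex, all chains are closed. Then $\lambda$ is total and $(0,\sigma)=[\lambda]$, so (2) follows from Theorem~\ref{DR} and soundness.
\end{proof}

In particular M adds no theorem to affine logic. The next proposition shows that size two is optimal in Theorem~\ref{single}, and that no single basis, of any sizes, can replace the two bases of Theorem~\ref{full}.

\begin{proposition}[Optimality]
Let $\Phi$ be a basis and $X$ a variable. If $X$ has size at most one, some sequent is true in $\Phi$ without being provable in affine logic. If $X$ has size at least two, $I_\Phi(\vdash\one,X^\perp,X)$ contains a successful project which is not of the form $[\lambda]$.
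\end{proposition}

\begin{proof}
Let $\cond X=\Phi(X)$ have at most one vertex. We show that $\cond X\parr\cond X$ or $\cond X^\perp\parr\cond X^\perp$ is true. If $(0,0)$ lies in $\cond X$ or $\cond X^\perp$, as it must in size zero, use \eqref{weak}. Otherwise, the two conducts cannot both contain a loop of weight at least $1$; say $\cond X^\perp$ does not. For $(b,y),(b',y')\in\cond X^\perp$, the measurement of the transposition against their tensor product is $b+b'-\log(1-yy')$. It is finite and positive, so $\cond X\parr\cond X$ is true. By soundness of $\otimes$ and W, the sequent
\[\vdash(X\parr X)\otimes(X\parr X),\ (X^\perp\parr X^\perp)\otimes(X^\perp\parr X^\perp),\]
an instance of a formula of Blass \cite{Bla92}, is true. If it were provable, it would have a cut-free affine proof by Theorem~\ref{single}. The last rule would have a unit-free premise whose literals all have the same sign, and such a premise has no cut-free proof.

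For size at least two, keep just one of the transpositions of the axiom. Against an element of $\bot\odot\cond X\odot\cond X^\perp$, its measurement is positive because of the wager, and at most that of the whole axiom, hence finite.
\end{proof}

\section{The Hyperfinite Factor}

\subsection{Girard's projects}

We use the presentation of \cite[\S7]{Sei12}. Let $\R$ be the hyperfinite $\mathrm{II}_1$ factor, with normalized trace $\mathrm{tr}$. A finite set $V$ of vertices determines a corner $M_V(\R)=M_V(\mathbb C)\otimes\R$ of the hyperfinite $\mathrm{II}_\infty$ factor. In this section each literal has one vertex.

\begin{definition}[Hyperfinite projects]
A \emph{project} on $V$ is a tuple $\de a=(a,\mathcal A,\alpha,A)$. The wager $a$ is real. The \emph{dialect} $\mathcal A$ is a finite hyperfinite von Neumann algebra. The \emph{diatrace} $\alpha$ is a normal hermitian tracial form on $\mathcal A$ with $\alpha(1)\neq0$. The \emph{plot} $A\in M_V(\R)\otimes\mathcal A$ is self-adjoint of norm at most $1$. For two projects on $V$, regard both plots in $M_V(\R)\otimes\mathcal A\otimes\mathcal B$, put $\tau=\mathrm{Tr}\otimes\mathrm{tr}\otimes\alpha\otimes\beta$, and set
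\[\meas{\de a,\de b}=a\beta(1)+\alpha(1)b-\tau(\log|1-AB|)\]
if $1-AB$ is invertible, and $\meas{\de a,\de b}=\infty$ otherwise.
\end{definition}

\begin{remark}
We have fixed two conventions. The first is the condition $\alpha(1)\neq0$, which is not stated in \cite{Sei12}; it defines the \emph{strict} projects of \cite{Sei16}. Under it, a project with infinite wager is orthogonal to nothing, so we omit such wagers. The second is that the Fuglede--Kadison determinant is extended by $0$ on non-invertible operators. This choice plays no part in the completeness argument, where one of the two plots in each measurement has norm less than $1$.
\end{remark}

Dividing $a$ and $\alpha$ by $\alpha(1)$ does not affect orthogonality, so we assume $\alpha(1)=1$ from now on. The project $\de a\otimes\de b$ then has wager $a+b$, dialect $\mathcal A\otimes\mathcal B$, diatrace $\alpha\otimes\beta$ and plot $A\oplus B$. Orthogonality, conducts and interpretations are defined as before. The letter $\tau$ always denotes the relevant product of traces.

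We call a project \emph{small} if its plot has norm less than $1$. The form $\tau$ is a difference of two finite positive traces. By \cite{FK52}, the map $x\mapsto\tau(\log|x|)$ is therefore additive on products of invertible operators, and sends $\exp y$ to $\mathrm{Re}\,\tau(y)$. In particular, if $\de a$ or $\de b$ is small,
\begin{equation}\label{series}
\meas{\de a,\de b}=a+b+\sum_{k\geqslant1}\frac{\tau((AB)^k)}k\in\mathbb R .
\end{equation}
The adjunction is due to Girard \cite{Gir11}. We recall the argument because we need the norm estimate.

\begin{lemma}[Adjunction]\label{hadj}
The adjunction \eqref{adj} holds for hyperfinite projects. The cut $\de f\plug\de a$ is defined if $\de f$ or $\de a$ is small, and it is small if $\de f$ is.
\end{lemma}

\begin{proof}
Write $F$ in blocks along $V\sqcup W$. The cut is defined when $1-F_{11}A$ is invertible. It then has the product dialect and diatrace, the wager $f+a-\tau(\log|1-F_{11}A|)$, and the self-adjoint plot
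\begin{equation}\label{exec}
H=F_{22}+F_{21}A(1-F_{11}A)^{-1}F_{12}.
\end{equation}
For $\xi=(1-F_{11}A)^{-1}F_{12}\eta$ we have $F(A\xi,\eta)=(\xi,H\eta)$, whence $\norm H\leqslant\norm F$. The Schur complement of $1-F_{11}A$ in $1-F(A\oplus B)$ is $1-HB$. This gives the first equation of \eqref{adj}, and the second is clear from \eqref{exec}.

If $1-F_{11}A$ is not invertible, it is not bounded below, as the algebra is finite. Take unit vectors with $F_{11}A\xi_n-\xi_n\to0$. Since $F$ and $A$ are contractions, $F_{21}A\xi_n\to0$. So $1-F(A\oplus B)$ is not invertible either.
\end{proof}

\subsection{Mixtures and trees}

For each $V$, fix a countable set $D_V$ of projects of wager $0$, with a matrix algebra as dialect, its normalized trace as diatrace, and a plot of norm at most $1/2$. We require it to be strongly dense among such projects for each matrix size. We also require it to contain, with dialect $\mathbb C$, all symmetric rational matrices of norm at most $1/2$. We write $\de x_r$ for the project with wager $0$, dialect $\mathbb C$ and plot $r\cdot1$.

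\begin{lemma}[Separation]\label{sep}
Let $\de f,\de f'$ be projects on $V_1\sqcup\dots\sqcup V_q$. If they have the same measurement against $\bigotimes_j\de t_j$ for all $\de t_j\in D_{V_j}$, the same holds for all small $\de t_j$.
\end{lemma}

\begin{proof}
Cutting with all the factors but one, and treating the factors in turn, reduces the statement to $q=1$. Testing against $\de x_0$ shows that the wagers agree. Let $(b,\mathcal B,\beta,B)$ be small. The series \eqref{series} for $sB$ are analytic in $s$ on a neighbourhood of $[-1,1]$, so we may assume $\norm B\leqslant1/2$. On this ball they converge uniformly, and their terms are strongly continuous in $B$, because the traces are normal. By hyperfiniteness and Kaplansky's density theorem, we may thus assume that $\mathcal B$ is finite-dimensional. Then $\beta$ is a real combination of normalized matrix traces, and we conclude by linearity and the density of $D_{V_1}$.
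\end{proof}

\begin{definition}[Mixtures]
Enumerate $D_V$ as $(\de d_k)$, and let $s_k\geqslant0$ have sum $1$. The \emph{mixture} $\sum_ks_k\de d_k$ is the project of wager $0$ obtained as the direct sum of the dialects and plots of the $\de d_k$ with $s_k>0$, the $k$-th diatrace being multiplied by $s_k$. A project is \emph{full} if, apart from its wager, it is a mixture with all $s_k>0$.
\end{definition}

Mixtures are small, and their diatraces are positive and faithful. By \eqref{series}, the measurement $\meas{\de f,\bigotimes_j\de t_j}$ is affine in each mixture $\de t_j$, and bounded when the $\de t_j$ range over mixtures.

\begin{definition}[Cells and trees]
A \emph{sort} is a non-empty finite list of literals, whose positions are called \emph{ports}. A \emph{cell} is a sort together with a small project on its ports. A \emph{tree} is a finite family of nodes, each with a sort, and a perfect matching of their ports in dual pairs, such that the induced multigraph on the nodes is a tree. Let $\de m$ be the project with wager $0$ and dialect $\mathbb C$ whose plot is the matrix of the matching. If each node $v$ carries a cell $\de t_v$ of its sort, the \emph{value} of the tree is the real number $\meas{\de m,\bigotimes_v\de t_v}$.
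\end{definition}

Note that two nodes carrying the same cell have separate copies of its dialect.

\begin{definition}[Contexts]
Fix sorts $C_1,\dots,C_q$ ($q\geqslant1$) and a set $\G$ of full cells, called \emph{generators}. A \emph{context} $K$ is a tree in which each node either carries a generator, or is a \emph{hole} with an index $j$ and sort $C_j$. We write $K(\de t_1,\dots,\de t_q)$ for its value when $\de t_j$ is put in every hole of index $j$. The context is \emph{linear} if each index occurs exactly once. A linear context \emph{represents} a project $\de f$ on $C_1\sqcup\dots\sqcup C_q$ if
\[K(\de t_1,\dots,\de t_q)=\meas{\de f,\de t_1\otimes\dots\otimes\de t_q}\quad\text{for all cells }\de t_j\text{ of sort }C_j.\]
\end{definition}

Cutting $\de m$ with the tensor product of the generators in $K$ gives a project $\de h_K$ on the ports of the holes. Its measurement against the contents of the holes is the value of $K$. Its diatrace is positive and faithful. Since generators are full, its dialect has one direct summand for each choice of an element of $D$ at each node carrying a generator.

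\begin{lemma}\label{ctx}
Let $K$ be a context.
\begin{enumerate}
\item[(a)] If the index $1$ occurs at least twice and $\de t_2,\dots,\de t_q$ are full, then $K(\de t_1,\dots,\de t_q)$ is not an affine function of the mixture $\de t_1$.
\item[(b)] If $K$ is linear and represents a project whose plot satisfies $F^3=F$, then all the nodes of $K$ are holes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Treat $\de t_2,\dots,\de t_q$ as generators. Let $H$ be the plot of $\de h_K$, with blocks $H_{vw}$ indexed by pairs of holes. Take $\de t_1=(1-s)\de x_0+s\de x_r$, with $r$ rational and $|r|\leqslant1/2$. The tensor product of its copies has plot $r\bigoplus_vp_v$, where the $p_v$ are projections of trace $s$ in separate tensor factors of the dialect. By \eqref{series}, the coefficient of $r^2$ in the value of $K$ is
\[\frac s2\sum_v\tau(H_{vv}^*H_{vv})+\frac{s^2}2\sum_{v\neq w}\tau(H_{vw}^*H_{vw}).\]
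If the value were affine in $s$ for all such $r$, positivity and faithfulness would give $H_{vw}=0$ for $v\neq w$.

Choose distinct holes $v,w$ at minimal distance $d$. The path between them contains no other hole. At each of its interior nodes choose the plot $\frac12(e_{ab}+e_{ba})$, where $a,b$ are the two ports on the path. Choose $0$ at every other generator. In the corresponding summand, \eqref{exec} shows that $H_{vw}$ has an entry $2^{1-d}$, a contradiction.

(b) Let $H$ be the plot of $\de h_K$. Putting $\de x_r$ in all holes and comparing powers of $r$ gives $\tau(H^k)=\tau(F^k)$ for all $k\geqslant1$. Hence $\tau(H^2-H^4)=0$. As $H^2-H^4\geqslant0$, we get $H^2=H^4$. If $K$ had a generator, some port of a hole would be matched with a port of a generator. In the summand where every generator has plot $\frac12\cdot1$, formula \eqref{exec} shows that $H$ acts on that port as multiplication by $\frac12$. This contradicts $H^2=H^4$.
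\end{proof}

\subsection{A complete basis}

Let $\mathfrak c$ be the cardinality of the continuum. We will have to satisfy fewer than $\mathfrak c$ inequations at once.

\begin{lemma}\label{generic}
Let $s=(s_{j,k})$ range over the $q$-tuples of probability distributions on $\mathbb N$. Consider fewer than $\mathfrak c$ functions of $s$, none identically zero. Suppose that each has the form
\[P(s)=\sum_{\kappa\in\mathbb N^{q\times m}}c_\kappa\prod_{j=1}^q\prod_{i=1}^ms_{j,\kappa(j,i)}\]
for some $m\geqslant1$ and some bounded family $(c_\kappa)$. Then there is a point, with all $s_{j,k}>0$, at which none of them vanishes.
\end{lemma}

\begin{proof}
Choose numbers $\mu_{j,k}\in[0,1]$ which are linearly independent over $\mathbb Q$. For real $u$ put $s_{j,k}(u)=2^{-k}e^{\mu_{j,k}u}/Z_j(u)$, where $Z_j(u)$ normalizes the sum. Then
\[P(s(u))\prod_jZ_j(u)^m=\int e^{\mu u}\,d\nu(\mu)\]
for a finite signed atomic measure $\nu$ on $[0,qm]$. Distinct monomials of $P$ give distinct atoms, so $\nu\neq0$. The integral is an entire function of $u$, and it is not zero, by uniqueness of Fourier transforms. So each $P$ excludes countably many real $u$, and fewer than $\mathfrak c$ values are excluded in all.
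\end{proof}

\begin{proposition}\label{gens}
There is a set $\G$ of full cells with the following properties.
\begin{enumerate}
\item[(G1)] Every tree whose nodes all carry generators has non-zero value.
\item[(G2)] Let $C_1,\dots,C_q$ be sorts and $\de f$ a project on their disjoint union. Either $\de f$ is represented by a linear context, or $\meas{\de f,\bigotimes_j\de g_j}=0$ for some generators $\de g_j$ of sorts $C_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (G2) depends on $\de f$ only through its measurements against tensor products of cells. By Lemma~\ref{sep}, these are determined by countably many real numbers. There are thus at most $\mathfrak c$ instances to satisfy, and we well-order them so that each has fewer than $\mathfrak c$ predecessors. We start from $\G=\emptyset$, add finitely many cells at each step, and take unions at limits. Unions preserve (G1), since trees are finite, and an instance of (G2) remains true once it is satisfied.

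Consider an instance $(C_1,\dots,C_q,\de f)$. If a linear context over the current generators represents $\de f$, add nothing. Suppose that none does. There are fewer than $\mathfrak c$ contexts over the current generators. Call a context \emph{balanced} if all indices occur the same number $m\geqslant1$ of times. For such a context and mixtures $\de z=(\de z_1,\dots,\de z_q)$, put
\[P_K(\de z)=K(\de z)-m\,\meas{\de f,\textstyle\bigotimes_j\de z_j}.\]
This function has the form required in Lemma~\ref{generic}, once its last term is multiplied by $\prod_j(\sum_ks_{j,k})^{m-1}=1$. It is not identically zero. For $m=1$, this follows from Lemma~\ref{sep}, as $K$ does not represent $\de f$. For $m\geqslant2$, it follows from Lemma~\ref{ctx}(a), as the last term is affine in $\de z_1$. We can therefore choose full mixtures $\de z$ with $P_K(\de z)\neq0$ for every balanced $K$.

Let $\de g_j$ be $\de z_j$ with wager $w_j$, where $w$ lies in the affine hyperplane
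\[\sum_jw_j=-\meas{\de f,\textstyle\bigotimes_j\de z_j}.\]
Then $\meas{\de f,\bigotimes_j\de g_j}=0$. If the index $j$ occurs $m_j$ times in a context $K$ with at least one hole, then $K(\de g)=K(\de z)+\sum_jm_jw_j$. For balanced $K$ this is the non-zero constant $P_K(\de z)$. For any other $K$ it is a non-constant affine function on the hyperplane. In affine coordinates, such a function has finitely many zeros on the curve $(u,u^2,\dots,u^{q-1})$. Hence some $w$ makes all these values non-zero. Adding the corresponding $\de g_j$ satisfies the instance and preserves (G1).
\end{proof}

Fix such a set $\G$. For a literal $L$, let $\G_L$ be the set of generators of the one-port sort $(L)$. We define the basis
\[\Psi(X_i)=(\G_{X_i^\perp})^\perp .\]

\begin{lemma}\label{valid}
Every sort has a generator, and $\G_L\subseteq I_\Psi(L)$ for every literal $L$. Every generator of sort $(L_1,\dots,L_r)$ is orthogonal to $I_\Psi(L_1^\perp)\odot\dots\odot I_\Psi(L_r^\perp)$.
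\end{lemma}

\begin{proof}
Apply (G2) with $q=1$ to $\de x_0$. A tree has at least two nodes, so by Lemma~\ref{ctx}(b) no linear context represents $\de x_0$. Hence the sort has a generator. The value of a tree with two one-port nodes is the measurement between their cells. So (G1) gives $\G_{X_i}\subseteq\Psi(X_i)$, while $\G_{X_i^\perp}\subseteq\Psi(X_i)^\perp$ holds by definition.

Let $\de g$ be a generator of sort $(L_1,\dots,L_r)$, and let $\de y_i\in I_\Psi(L_i^\perp)$. Since $\de y_i$ is orthogonal to $\G_{L_i}$, (G2) shows that it is represented by a context $K_i$ with a single hole, of sort $(L_i)$. Thus $\de y_i$ and $\de h_{K_i}$ have the same measurements against small projects. Cutting $\de g$ with arbitrary projects on all its ports but one gives a small project, by Lemma~\ref{hadj}. We may therefore replace the $\de y_i$ one at a time, and obtain
\[\meas{\de g,\textstyle\bigotimes_i\de y_i}=\meas{\de g,\textstyle\bigotimes_i\de h_{K_i}}.\]
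By the adjunction, the right-hand side is the value of the tree obtained by identifying the hole of each $K_i$ with the $i$-th port of $\de g$. It is finite, and non-zero by (G1).
\end{proof}

\begin{definition}[Twisted linkings]
Let $\lambda$ be a linking. A \emph{twist} of $\lambda$ is a project of wager $0$ with plot
\[\sum_{\{\ell,m\}\in\lambda}\bigl(e_{\ell m}\otimes1_\R\otimes u_{\ell m}+e_{m\ell}\otimes1_\R\otimes u_{\ell m}^*\bigr),\]
where the $u_{\ell m}$ are unitaries of the dialect.
\end{definition}

The image of $[\lambda]$ under Seiller's embedding is the twist with dialect $\mathbb C$ and all $u_{\ell m}=1$.

\begin{theorem}[Full completeness in the hyperfinite factor]\label{hyper}
Let $\Gamma$ be a unit-free sequent, and let $\de f\in I_\Psi(\Gamma)$ be a project whose plot is a partial symmetry, that is, $F^3=F$.
\begin{enumerate}
\item There is a cut-free proof of $\Gamma$ in MLL whose linking $\lambda$ satisfies
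\begin{equation}\label{links}
\meas{\de f,\textstyle\bigotimes_\ell\de t_\ell}=\displaystyle\sum_{\{\ell,m\}\in\lambda}\meas{\de t_\ell,\de t_m}
\end{equation}
for all small projects $\de t_\ell$ at the leaves. This equation determines $\lambda$.
\item If the diatrace of $\de f$ is positive and faithful, then $\de f$ is a twist of $\lambda$.
\end{enumerate}
Conversely, every twist with dialect $\mathbb C$ of the linking of a cut-free MLL proof of $\Gamma$ belongs to $I_\Psi(\Gamma)$.
\end{theorem}

\begin{proof}
Let $S$ be a switching. Give each class the sort formed by the negations of its literals. By Lemmas~\ref{valid} and~\ref{switch}, $\de f$ is orthogonal to every tensor product of generators of these sorts. By (G2), it is represented by a linear context, and by Lemma~\ref{ctx}(b) this context consists only of holes. Its matching is therefore a total linking $\lambda_S$ such that $S(\lambda_S)$ is a tree. Putting $\bigotimes_{\ell\in C}\de t_\ell$ in the hole $C$ gives \eqref{links} for $\lambda_S$.

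Take $\de t_\ell=\de t_m=\de x_{1/2}$ and $\de x_0$ elsewhere. The right-hand side of \eqref{links} is non-zero exactly when $\{\ell,m\}$ is a link. So $\lambda_S=\lambda$ does not depend on $S$, and (1) follows from Theorem~\ref{DR}.

For (2), taking all $\de t_\ell=\de x_0$ shows that the wager is $0$. Next give $\de t_\ell$ wager $0$, dialect $\mathbb C$ and plot $s_\ell B$, where $B\in\R$ is self-adjoint and the $s_\ell$ are small real numbers. The terms of degree two in \eqref{links} give
\[\tau(F_{\ell m}BF_{\ell m}^*B)=\begin{cases}\mathrm{tr}(B^2)&\text{if }\{\ell,m\}\in\lambda,\\0&\text{otherwise.}\end{cases}\]
With $B=1$, faithfulness shows that $F_{\ell m}=0$ outside the links. It also shows that the contraction $u=F_{\ell m}$ of a link is unitary, because $\tau(1-uu^*)=0$. For general $B$ we then get
\[\tau\bigl((uBu^*-B)^2\bigr)=2\,\mathrm{tr}(B^2)-2\,\tau(uBu^*B)=0.\]
So $u$ commutes with $\R\otimes1$. Since $\R$ is a factor, $u$ lies in the dialect.

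The converse is the usual soundness argument. All the conducts $I_\Psi(A)$ are non-empty, by Lemmas~\ref{valid} and~\ref{switch} applied to $A^\perp$. For non-empty $P,Q$, the adjunction gives $(P\odot Q)^\perp=(P^{\perp\perp}\odot Q)^\perp$. Hence $I_\Psi(\Gamma)=(\bigodot_{A\in\Gamma}I_\Psi(A)^\perp)^\perp$, and the $\parr$ rule is sound. By \eqref{exec}, an axiom twisted by a scalar sends every project to a copy of itself. For the $\otimes$ rule, use $(\de f\otimes\de g)\plug(\de c\otimes\de d)=(\de f\plug\de c)\otimes(\de g\plug\de d)$, where $\de c,\de d$ are tests for the side formulas.
\end{proof}

Success in the hyperfinite model depends on a viewpoint, but always requires the plot to be a partial symmetry \cite{Gir11,Sei14}. The following consequence does not depend on the further conditions.

\begin{corollary}[Completeness]
Take any notion of success which accepts the interpretations of proofs and accepts only projects whose plot is a partial symmetry. For unit-free $\Gamma$, the conduct $I_\Psi(\Gamma)$ is true if and only if $\Gamma$ is provable in MLL.
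\end{corollary}

\begin{remark}
Units cannot be added, whatever the basis. On the empty carrier, $\one$ consists of the wager $0$ and $\bot$ of the non-zero wagers. Since $1+(-1)=0$, the unprovable formula $\bot\otimes\bot$ is true. Twists cannot be removed from Theorem~\ref{hyper} either, since an axiom twisted by a scalar lies in $\cond X^\perp\parr\cond X$ for every conduct $\cond X$.
\end{remark}

\section{Conclusion}

The completeness question of \cite{Sei12} has a negative answer for MLL+MIX and a positive one for affine logic, while the unit-free logic of the hyperfinite model is MLL. Seiller's embedding preserves measurement, tensor and cut, but the two models do not validate the same sequents: $\vdash X^\perp,X,Y^\perp,Y$ is true in every basis of graphs and false in $\Psi$. We leave two questions open.

\paragraph{An explicit hyperfinite basis.} The basis $\Theta$ is explicit, whereas $\Psi$ uses a well-ordering of the continuum. We do not know whether an explicit basis satisfies Theorem~\ref{hyper}.

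\paragraph{Other classes of projects.} Our results do not cover the intermediate model of operator graphs, or the extension of the hyperfinite model to diatraces with $\alpha(1)=0$. The former lacks the non-symmetric tests of Lemma~\ref{tests}. In the latter, a measurement cannot always be brought to zero by adjusting a wager.

\end{document}
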